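\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\N{\mathbb N}\def\bA{\mathbb A}
\def\cR{\mathcal R}\def\cW{\mathcal W}\def\cM{\mathcal M}
\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\w{\omega}\def\e{\varepsilon}\def\ind{\mathbf 1}
\def\bn{\mathbf n}\def\bz{\mathbf z}\def\bM{\mathbf M}

\begin{document}

\title[All invariant distributions in a dynamical environment]
{All invariant distributions of independent particles in a dynamical random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walk in random environment, invariant distribution, Cox process, directed polymer, weak disorder}
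\subjclass[2020]{60K35, 60K37}

\begin{abstract}
We classify the invariant distributions of independent particles in an elliptic i.i.d.\ space-time environment on $\Z^d$, for every $d\ge1$. No translation invariance, moment bound, growth condition or smallness of the disorder is assumed. The extremal distributions are Cox processes, indexed by measures on the set of slopes at which the averaged walk has a stationary exponential profile and an associated directed polymer is in weak disorder. Without drift all of them are translation invariant. With drift and $d\ge3$ there are always others. We also prove convergence to equilibrium from spatially ergodic initial distributions in all dimensions.
\end{abstract}
\maketitle

\section{Introduction and results}

Consider infinitely many random walks on $\Z^d$ that share one random field of jump probabilities, i.i.d.\ in space and time. The walks are independent once the field is known. When the field is averaged out, their occupation numbers form a Markov process. We determine all of its invariant distributions.

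Joseph, Rassoul-Agha and Sepp\"al\"ainen \cite[Theorem 1.1]{JRS} found the invariant distributions that are spatially ergodic and have finite mean. These form a one-parameter family of Cox processes. For $d=1,2$ they also proved that this family attracts spatially ergodic initial distributions. We extend the second statement to every dimension, which takes little work. Our main result removes both translation invariance and the moment condition from the first statement. New distributions then appear, with exponential density profiles. Whether a given slope occurs is decided by the phase of a directed polymer.

For a deterministic environment the problem goes back to Liggett \cite{Li}. In the presence of noise, the closest classifications that we know concern stochastic heat equations. Joseph, Khoshnevisan, Kim and Mueller \cite{JKKM} and Chen \cite{Ch} treat invariant laws with bounded second moments. Hurth, Khanin and Navarro Lameda \cite{HKN} treat stationary solutions of subexponential growth. All three works need weak noise. In our problem the strength of the disorder varies with the slope, so weak, critical and strong disorder have to be handled together. Intensities of infinite mean also have to be considered. On trees these do give additional solutions \cite{DL}.

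The model and the precise statements follow.

\subsection{The model and its invariant distributions}

The environment $\w=(\w_{x,s})_{(x,s)\in\Z^d\times\Z}$ consists of probability vectors on $\{z:|z|\le R\}$, i.i.d.\ under $\P$. Its shifts are $(T_{x,s}\w)_{y,t}=\w_{x+y,s+t}$, and its level $s$ is $(\w_{x,s})_{x\in\Z^d}$. Put $p(z)=\E\w_{0,0}(z)$, $\cR=\{z:p(z)>0\}$ and $v=\sum_zzp(z)$. The assumptions of \cite{JRS} are
\be\label{span}
\cR-\cR\text{ generates }\Z^d,\qquad \P\{\exists z:\ 0<\w_{0,0}(z)<1\}>0 .
\ee
They are in force throughout. For the classification we add ellipticity:
\be\label{ell}
\P\{\w_{0,0}(z)>0\}=1\quad\text{for each }z\in\cR .
\ee
No lower bound or logarithmic moment is required, so Dirichlet environments are included.

Given $\w$, particles move independently, and a particle at $x$ at time $s$ jumps to $x+z$ with probability $\w_{x,s}(z)$. The quenched transition probabilities are $\pi_{s,t}(x,y)$. The number of particles at $x$ at time $t$ is $\eta_t(x)$. Invariance refers to the Markov process $\eta_t$ on $\Z_+^{\Z^d}$ obtained by averaging over $\w$.

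For $\theta\in\R^d$ let $\phi(\theta)=\sum_zp(z)e^{\theta\cdot z}$, and define
\[
w^\theta_{x,s}(z)=\frac{\w_{x,s}(z)e^{\theta\cdot z}}{\phi(\theta)},\qquad
Z^\theta_{s,t}(x,y)=\frac{\pi_{s,t}(x,y)e^{\theta\cdot(y-x)}}{\phi(\theta)^{t-s}},\qquad
f^\theta_n=\sum_yZ^\theta_{-n,0}(y,0).
\]
The mean one martingale $f_n^\theta$ converges a.s.\ to $f^\theta=\liminf_nf_n^\theta$. Define
\[
\cW=\{\theta:\P(f^\theta>0)>0\},\qquad \Theta=\{\theta\in\cW:\phi(\theta)=1\}.
\]
In polymer language $\cW$ is the set of weak disorder. For a measure $m$ on $\cW$ put
\be\label{um}
u^m_t(x)=\int e^{-\theta\cdot x}\phi(\theta)^tf^\theta(T_{x,t}\w)\,m(d\theta).
\ee
Let $\cM$ be the set of Radon measures $m$ on $\Theta$ such that $u_0^m(x)<\infty$ a.s.\ for all $x$. For $m\in\cM$ let $\mu^m$ be the law of the Cox process with intensity $u^m_0$. That is, given $\w$, the $\eta(x)$ are independent Poisson variables with means $u_0^m(x)$. The distributions of \cite{JRS} are $\mu^{\rho\delta_0}$, $\rho\ge0$.

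\begin{theorem}\label{main}
Let $d\ge1$ and assume \eqref{span} and \eqref{ell}.

{\rm(a)} The map $Q\mapsto\int\mu^m\,Q(dm)$ is a bijection from the probability measures on $\cM$ onto the invariant distributions of the particle process. In particular, the extremal invariant distributions are exactly the $\mu^m$, $m\in\cM$.

{\rm(b)} The set $\cW$ is closed. If $d\ge3$ it contains a neighborhood of the origin. If $d\le2$ then $\Theta$ is the set of $\theta$ such that
\be\label{cons}
\sum_z\w_{0,0}(z)e^{\theta\cdot z}=1\quad\P\text{-a.s.}
\ee
\end{theorem}

The set $\Theta$ is bounded when the origin is interior to the convex hull of $\cR$. Whenever it is bounded, $\cM$ consists of all finite measures on $\Theta$, and every extremal invariant distribution has finite mean. In general $\cM$ contains all measures on $\Theta$ with an everywhere finite Laplace transform.

\begin{corollary}\label{cor}
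Assume \eqref{span} and \eqref{ell}. The mixtures of the distributions $\mu^{\rho\delta_0}$ exhaust the invariant distributions if and only if either $v=0$, or $d\le2$ and no $\theta\ne0$ satisfies \eqref{cons}.
\end{corollary}

We have not been able to remove \eqref{ell} from Theorem \ref{main}. It is not needed for convergence.

\begin{theorem}\label{conv}
Let $d\ge1$ and assume \eqref{span}. If $\eta_0$ is independent of $\w$, spatially stationary and ergodic, with mean $\rho<\infty$, then the law of $\eta_t$ converges weakly to $\mu^{\rho\delta_0}$.
\end{theorem}

\subsection{The equation for the intensity}

An \emph{entire solution} is a random field $u_t(x)\in[0,\infty)$, $(x,t)\in\Z^d\times\Z$, defined on the same probability space as $\w$, with the following two properties. First,
\be\label{eq}
u_{t+1}(y)=\sum_xu_t(x)\,\w_{x,t}(y-x).
\ee
Second, for each $t$ the levels $s\ge t$ of $\w$ are independent of the pair formed by $(u_s)_{s\le t}$ and the levels $s<t$. The field need not be stationary in any direction, and it need not be a function of $\w$. Theorem \ref{main} comes from the next result.

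\begin{theorem}\label{entire}
Assume \eqref{span} and \eqref{ell}. Every entire solution equals $u^m$ a.s., where $m$ is a random Radon measure on $\cW$ that is independent of $\w$. The measure $m$ is given a.s.\ by a measurable function of $(\w,u)$, the same for all solutions.
\end{theorem}

Section \ref{s:tilt} shows that $f_n^\theta$ decays exponentially outside $\cW$. Section \ref{s:low} proves a Gaussian lower bound for $Z^\theta$ on $\cW$. The main step is in Section \ref{s:del}, where we show that the backward paths of an entire solution cannot localize. In Section \ref{s:ent} this lets us decompose a solution by slope and identify the components. Section \ref{s:inv} returns to the particles.

The martingales $f_n^\theta$ are familiar from large deviations for the walk \cite{Y,YZ,RSY}, where versions of Theorem \ref{main}(b) appear. For polymers with site disorder, Junk and Lacoin proved exponential decay throughout strong disorder \cite{JL1} and a local limit theorem throughout weak disorder \cite{JL2}. Our weights sit on edges and are dependent, so Sections \ref{s:tilt} and \ref{s:low} prove the versions that we need. Other sources of ideas are named where they are used.

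\subsection*{Conventions and standard facts}
The norm $|\cdot|$ is the supremum norm. Constants $c,C$ may change from line to line. Let $p_\theta=\E w^\theta_{0,0}$, with $n$-fold convolution $p_\theta^n$ and mean $\xi(\theta)$. The map $\xi$ is injective. Besides the local central limit theorem we use
\be\label{rw}
p^n_\theta(y)\le Cn^{-d/2}e^{-c|y-n\xi(\theta)|^2/n},\qquad
\sum_y|p_\theta^n(y+z)-p^n_\theta(y)|\le C|z|n^{-1/2},
\ee
with constants locally uniform in $\theta$. We also use the following.
\begin{itemize}
\item[(B)] A martingale with predictable quadratic variation $\langle N\rangle$ satisfies $\E\sup_n|N_n-N_0|^a\le C_a\E\langle N\rangle_\infty^{a/2}$ for $0<a\le2$ \cite{Bu}.
\item[(CD)] If the support of a probability measure $\sigma$ generates $\Z^{d+1}$, every nonnegative solution of $g=g*\sigma$ is a mixture of exponentials \cite{De}.
\item[(K)] A uniformly bounded sequence of random variables has a subsequence all of whose subsequences converge a.s.\ in the Ces\`aro sense \cite{Ko}.
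\item[(OP)] Consider oriented bond percolation on $\Z_+^2$ with a fixed finite range of dependence. If each edge is open with probability close enough to one, then the origin is connected to any given $(i,j)$ with $j/2\le i\le2j$ with probability at least $3/4$ \cite{Du,LSS}.
\end{itemize}

\section{Tilted partition functions}\label{s:tilt}

We start with a collision estimate that uses only \eqref{span}.

\begin{lemma}\label{coll}
$\E\sum_y\pi_{0,n}(0,y)^2\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Call the expectation $a_n$. It is the return probability $q^n(0,0)$ of \cite{JRS}. By \cite[Lemma 3.3]{JRS}, $\sum_{k\le n}a_k$ is at most a constant times the same sum for two independent $p$-walks, hence at most $C\sqrt n$. So it is enough to show that $a_n$ is nonincreasing.

Let $g_n(\zeta)=\E|\sum_y\pi_{0,n}(0,y)e^{i\zeta\cdot y}|^2$ and $\bar g(\zeta)=|\sum_zp(z)e^{i\zeta\cdot z}|^2\le g_1(\zeta)$. Then $a_n$ is the average of $g_n$ over the torus, and $g_{n+1}=\bar gg_n+(g_1-\bar g)a_n$. Since $g_1\le1=g_0$, induction gives $g_{n+1}\le g_n$.
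\end{proof}

Call a family $Z_{s,t}(x,y)\ge0$, $s<t$, a \emph{kernel} if it is a shift-covariant function of an i.i.d.\ field on $\Z^d\times\Z$ with the following properties. Each $Z_{s,t}(x,y)$ is bounded and vanishes for $|y-x|>R(t-s)$. It depends only on the field in $\{x':|x'-x|\le R(t-s)\}\times[s,t)$. Finally,
\[Z_{s,t}(x,y)\ge Z_{s,r}(x,x')Z_{r,t}(x',y)\qquad(s<r<t).\]
We allow $d=0$. Write $Z_n(y)=Z_{0,n}(0,y)$ and
\begin{gather*}
A_n(a)=\E\sum_yZ_n(y)^a,\qquad \Sigma_q=\Bigl(\sum_{n\ge1}\sum_yZ_n(y)^q\Bigr)^{1/q},\\
a_*=\sup\{a\ge0:\ \P(Z_n(y)\ge r)\le r^{-a}\text{ for all $n$, $y$ and }r>1\}.
\end{gather*}
We have $\E Z_{jn}(jy)^a\ge(\E Z_n(y)^a)^j$. Hence for $a>0$ three conditions are equivalent: $a\le a_*$; $\E Z_n(y)^a\le1$ for all $n,y$; and $A_n(a)$ grows subexponentially.

The next proof builds large values by concatenating favorable stretches, as is done in \cite{JL1}.

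\begin{lemma}\label{mark}
Let $0<a<a_*<q<\infty$. Then $\E\Sigma_q^a<\infty$, and
\be\label{sumA}
\sum_{k\le n}A_k(a)\le Cn^{(d+1)(1-a/q)}.
\ee
\end{lemma}

\begin{proof}
Let $P_N(r)$ be the probability that $Z_n(y)\ge r$ for some $y$ and $n\le N$. Restarting at the first such point gives $P_N(r)^j\le P_{jN}(r^j)\le C(jN)^{d+1}r^{-ja_*}$. Let $j\to\infty$. It follows that $Z^*=\sup_{n,y}Z_n(y)$ satisfies $\P(Z^*\ge r)\le r^{-a_*}$.

Fix $a_*<q'<q''<q$. There are $k$, $y_0$ and $\lambda>1$ such that
\be\label{marker}
\P(Z_k(y_0)>\lambda)>\lambda^{-q'}.
\ee
For $j\ge1$ call $(y,n)$ a trial if $Z_n(y)\ge r\lambda^{-j}$, and let $N_j$ be the number of trials. A trial succeeds if $Z_{n,n+jk}(y,y+jy_0)\ge\lambda^j$. This has probability at least $\lambda^{-q'j}$ given the levels before $n$, and it forces $Z^*\ge r$.

Split space-time into at most $Cj^{d+1}$ residue classes, so that within a class the success events use disjoint variables and the times are congruent modulo $jk$. Reveal the trials of a class in order of time. For $t\ge1$ we obtain
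\[
\P(N_j\ge t\lambda^{q''j},\,Z^*<r)\le Cj^{d+1}\exp\bigl(-t\lambda^{(q''-q')j}/(Cj^{d+1})\bigr).
\]
The sum over $j$ is at most $Ce^{-ct}$. If $Z^*<r$ and $N_j<t\lambda^{q''j}$ for all $j$, then $\Sigma_q^q\le\sum_jN_j(r\lambda^{1-j})^q\le Ctr^q$. Thus
\[\P(\Sigma_q>Ct^{1/q}r)\le r^{-a_*}+Ce^{-ct}.\]
The choice $t=\log^2r$ gives $\E\Sigma_q^a<\infty$, and H\"older's inequality gives \eqref{sumA}.
\end{proof}

The bound on $\E\Sigma_q^a$ depends only on $d,R,a,q$, a lower bound for $a_*-a$, and the numbers $k,\lambda,q'$ in \eqref{marker}.

Assume \eqref{ell} for the rest of the section, and take $Z=Z^\theta$. The reversed kernel $\check Z_{s,t}(x,y)=Z_{-t,-s}(y,x)$ has the same $A_n$ and the same $a_*\ge1$. Its sum $\Sigma_q$ is denoted by $\check\Sigma_q$.

Let $h_k(x)$ be the probability that the difference of two independent $p_\theta$-walks, started from $x$, first visits $0$ at time $k\ge0$. Decomposing two paths at their meeting times shows that $A_n(2)$ is the renewal sequence of
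\[
K(k)=\sum_{z,z'}\E[w^\theta_{0,0}(z)w^\theta_{0,0}(z')]\,h_{k-1}(z'-z),\qquad k\ge1.
\]
Put $\gamma(\theta)=\sum_kK(k)$. For $d\ge3$ we have $K(k)\le Ck^{-3/2}$ locally uniformly, so $\gamma$ is continuous.

The case $\gamma=1$ needs its own argument. For site disorder it is settled in \cite{BS,BT}. We use the size-biasing of \cite{Bi} and the fractional moment criterion of \cite{DGLT}.

\begin{lemma}\label{crit}
Let $d\ge3$ and $\gamma(\theta_0)=1$. Then for some $a\in(0,1)$ the sum $\sum_nA_n(1+a)$ is bounded for $\theta$ near $\theta_0$.
\end{lemma}

\begin{proof}
Let $\tilde\P$ be the law $w^\theta(z)\P(d\w)$ of a pair formed by one environment vector and one step. The conditional law of the vector given $z$ is equivalent to $\P$ and does not depend on $\theta$.

At $\theta_0$ put $h=\sum_kh_k$ and $r(\w,z)=\sum_{z'}w^{\theta_0}(z')h(z'-z)$. The function $h$ is a multiple of a Green function with positive Fourier transform, so the matrix $(h(z'-z))_{z,z'\in\cR}$ is invertible. The environment is not deterministic, since that would give $\gamma<1$. Hence $r(\cdot,z_0)$ is nonconstant for some $z_0$.

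On $\{z=z_0\}$ let $\sigma\in\{0,1\}$ indicate that $r$ exceeds its conditional mean. On $\{z\ne z_0\}$ let $\sigma$ be an independent coin with the same success probability. Then $\sigma$ is independent of $z$ for every $\theta$. Put
\[K_s(k)=\tilde\E\Bigl[\sum_{z'}w^\theta(z')h_{k-1}(z'-z)\Bigm|\sigma=s\Bigr]\le Ck^{-3/2}.\]
Then $\E K_\sigma=K$, and at $\theta_0$ the variable $\sum_kK_\sigma(k)$ is nonconstant with mean one. For i.i.d.\ copies $\sigma_i$ define a kernel in dimension zero by
\[
\tilde Z_{s,t}=\sum_{j\ge1}\ \sum_{s=k_0<\dots<k_j=t}\ \prod_{i=1}^jK_{\sigma_{k_{i-1}}}(k_i-k_{i-1}).
\]
We have $A_n(1+a)=\tilde\E Z_n(X_n)^a$. Here $X$ is a path whose pairs of vectors and steps are i.i.d.\ with law $\tilde\P$, and the environment off the path has law $\P$. The steps are independent of the $\sigma_i$, so decomposition at meeting times gives $\tilde\E[Z_n(X_n)\mid(\sigma_i)]=\tilde Z_n$. By Jensen's inequality, $A_n(1+a)\le\E\tilde Z_n^a$ for $a<1$.

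We claim that at $\theta_0$ the exponent $\tilde a_*$ of $\tilde Z$ equals one. The numbers $r_n=\E\tilde Z_n$ are the renewal probabilities of $K$, so $\tilde a_*\ge1$. The tail bound on $K$ gives $\sum_{k\le n}r_k\ge c\sqrt n$ for large $n$, and therefore $\sum r_k^2=\infty$. So two independent $K$-renewal processes have a further common point a.s. Consequently $\E\tilde Z_n^2$ is the renewal sequence of weights with total mass $\E(\sum_kK_\sigma(k))^2>1$. This gives $\tilde a_*<2$.

If $\tilde a_*>1$, take $1<a<\tilde a_*<q<2$. Jensen's inequality gives $\sum_{k\le n}\E\tilde Z_k^a\ge cn^{1-a/2}$, contrary to \eqref{sumA}. The claim follows.

Take $a=9/10$ and $q=11/10$. Put $b_k=\E\tilde Z_k^a$ and $b_0=1$. Isolating the interval that straddles $n$ gives, for $N\ge n$,
\[b_N\le C\sum_{i<n\le j\le N}b_i(j-i)^{-3a/2}b_{N-j}.\]
Let $\varrho_n=C\sum_{i<n\le j}b_i(j-i)^{-3a/2}$. If $\varrho_n<1$, then $\sum_Nb_N\le(1-\varrho_n)^{-1}\sum_{i<n}b_i$. At $\theta_0$, \eqref{sumA} gives $N^{-1}\sum_{n\le N}\varrho_n\le CN^{2-a/q-3a/2}\to0$. So $\varrho_n<1$ for some $n$, and this persists near $\theta_0$.
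\end{proof}

Call $\theta$ \emph{conservative} if $\sum_zw^\theta_{0,0}(z)=1$ a.s. Let $W_n=\sum_yZ_n(y)$.

\begin{proposition}\label{dich}
{\rm(a)} $\theta\notin\cW$ if and only if $A_k(a)<1$ for some $k$ and some $a\in(0,1)$. In particular $\cW$ is closed.

{\rm(b)} If $d\le2$, then $\cW$ is the set of conservative $\theta$. If $d\ge3$, then $\cW$ contains a neighborhood of $0$, and $\Sigma_2$ and $\check\Sigma_2$ are integrable for $\theta\in\cW$.

{\rm(c)} For $\theta\in\cW$ the martingales $W_n$ and $f_n^\theta$ converge in $L^1$ to a.s.\ positive limits $W$ and $f^\theta$. On compact subsets of $\cW$, $\E[f^\theta\wedge1]$ is bounded away from zero.
\end{proposition}

\begin{proof}
Let $\cW'$ be the closed set on which $A_k(a)\ge1$ for all $k$ and all $a\in(0,1)$. As in \cite{CV}, subadditivity of $x^a$ gives
\be\label{decay}
\E(f^\theta_{jk})^a\le A_k(a)^j,
\ee
so $\cW\subseteq\cW'$.

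On $\cW'$ we have $a_*\ge1+1/d$. Indeed, \eqref{sumA} rules out $a_*=1$. If $1<a_*<\infty$, compare \eqref{sumA} with the bound $A_k(a)\ge ck^{-d(a-1)}$ from Jensen's inequality, and let $a$ and $q$ tend to $a_*$.

If $\theta$ is conservative, then $W_n=1$ and $w^\theta$ is an environment that satisfies \eqref{span}. By \cite[Proposition 3.1 and Theorem 1.2]{JRS}, $f_n^\theta$ converges in $L^2$ and $\E(f^\theta)^2=1/\beta$. The defining formula for the constant $\beta$ there gives $\beta\ge1-A_1(2)>0$.

Now let $\theta_0\in\cW'$, and suppose that $d\ge3$ or that $\theta_0$ is not conservative. We claim that for some $a\in(1,2]$, the moments $\E\Sigma_2^a$ and $\E\check\Sigma_2^a$ are bounded for $\theta\in\cW'$ near $\theta_0$. There are three cases.
\begin{itemize}
\item If $\gamma(\theta_0)>1$, then $\limsup A_n(2)^{1/n}>1$ and $a_*<2$. Condition \eqref{marker} is open in $\theta$, so the claim follows from Lemma \ref{mark} and the remark after it. This case includes $d\le2$, where recurrence gives $\gamma=\E(\sum_zw^{\theta_0}_{0,0}(z))^2>1$.
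\item If $\gamma(\theta_0)<1$, use $\E\Sigma_2^2\le(1-\gamma)^{-1}$.
\item If $\gamma(\theta_0)=1$, use Lemma \ref{crit} and $\E\Sigma_2^{1+a}\le\sum_nA_n(1+a)$.
\end{itemize}

By Jensen's inequality, $\E\Sigma_2<\infty$ implies $\sum_{n,y}p_\theta^n(y)^2<\infty$. This is false for $d\le2$, so in these dimensions every point of $\cW'$ is conservative.

For $d\ge3$, the predictable quadratic variations of $W_n$ and $f_n^\theta$ are at most $C(1+\Sigma_2^2)$ and $C(1+\check\Sigma_2^2)$. By (B) both martingales are bounded in some $L^a$ with $a>1$, locally uniformly on $\cW'$. They are bounded in $L^2$ on the open set $\{\gamma<1\}$, which contains $0$ by transience.

Thus $\cW=\cW'$, and only positivity remains. By \eqref{ell}, positivity of $W$ or of $f^\theta$ does not depend on any finite set of levels. The zero-one law completes the proof.
\end{proof}

\section{Lower bounds in weak disorder}\label{s:low}

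Fix $\theta\in\cW$ and abbreviate $Z=Z^\theta$ and $\xi=\xi(\theta)$. We assume \eqref{ell}, except where stated. The first lemma is in the spirit of \cite{CY}.

\begin{lemma}\label{hom}
As $n\to\infty$, uniformly over functions $|g|\le1$,
\begin{gather*}
\E\Bigl|\sum_y\bigl(Z_{0,n}(0,y)-Wp_\theta^n(y)\bigr)g(y)\Bigr|\to0,\\
\E\Bigl|\sum_y\bigl(Z_{-n,0}(y,0)-f^\theta p_\theta^n(-y)\bigr)g(y)\Bigr|\to0.
\end{gather*}
For $\theta=0$ this holds without \eqref{ell}.
\end{lemma}

\begin{proof}
Let $N_k$ be the conditional expectation of $\sum_yZ_n(y)g(y)$ given the first $k$ levels. Then $N_k=\sum_xZ_k(x)g_k(x)$, where $g_k(x)=\sum_yp_\theta^{n-k}(y-x)g(y)$. For fixed $k$, \eqref{rw} shows that $N_k-W_k\sum_yp_\theta^n(y)g(y)\to0$ uniformly. The same applies to $\check Z$. It remains to show that $\E|N_n-N_k|\to0$ when first $n$ and then $k$ tend to infinity.

For $d\ge3$ under \eqref{ell}, (B) bounds this by $C\E(\sum_{j\ge k}\sum_xZ_j(x)^2)^{1/2}$, or by its analogue for $\check Z$. Proposition \ref{dich}(b) applies.

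In the remaining cases $\theta$ is conservative. For $Z$, the function $g_{j+1}$ then enters $N_{j+1}-N_j$ only through its increments. By \eqref{rw} and Lemma \ref{coll},
\[\E(N_n-N_k)^2\le C\sum_{j<n}(j+1)^{-1/2}(n-j)^{-1}\to0.\]
For $\check Z$ we have $N_{j+1}-N_j=\sum_yg_{j+1}(y)D_j(y)$, where
\[D_j(y)=\sum_z\bigl(w^\theta_{y,-j-1}(z)-p_\theta(z)\bigr)\check Z_j(y+z).\]
These variables are conditionally independent and centered. Hence $\E(N_n-N_k)^2\le\E(f_n^\theta-f^\theta_k)^2$, which is small.
\end{proof}

\begin{lemma}\label{llt}
For each $\delta>0$ there is $c_\delta>0$ with the following property. For every $K$ and all large enough $N$,
\[\P\bigl(Z_N(y)\ge c_\delta p^N_\theta(y)\bigr)\ge1-\delta\quad\text{whenever }|y-N\xi|\le K\sqrt N.\]
\end{lemma}

\begin{proof}
Call $(n,\e)$ \emph{admissible} if $\sum_y\E[\e^{-1}Z_n(y)\wedge p_\theta^n(y)]\ge1/4$. This survives a decrease of $\e$. By \eqref{ell} it holds for each $n$ with some $\e>0$.

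We first find $b=b(\delta)>0$ with this property. Let $L\ge L_0(K,\delta)$ and $n\ge n_0(K,\delta,L)$, and let $(n,\e)$ be admissible with $L\e\le b$. Then
\be\label{boost}
\P\bigl(Z_N(y)\ge bL\e\,p_\theta^N(y)\bigr)\ge1-\delta
\ee
for $3Ln\le N\le6Ln$ and $|y-N\xi|\le K\sqrt N$.

For $1\le j\le L$ let $s_j=(L+j-1)n$ and
\[F_j(x,x')=\e^{-1}Z_{s_j,s_j+n}(x,x')\wedge p_\theta^n(x'-x).\]
Regard $Z_{0,N}$ as a product of matrices. Let $T_j$ be its $(0,y)$ entry after the factor $Z_{s_j,s_j+n}$ is replaced by $F_j$. Let $T_{ij}$ be the entry after two such replacements. Apply the inequality $1\ge\sum a_j-\sum_{i<j}a_ia_j$ to the ratios $a_j=\e F_j/Z_{s_j,s_j+n}\in[0,1]$ along each path. This gives
\be\label{bonf}
Z_N(y)\ge\e\sum_jT_j-\e^2\sum_{i<j}T_{ij},\qquad \E T_{ij}\le p_\theta^N(y).
\ee

Let $\bar T_j=\E[T_j\mid F_j]$. Since $F_j\le Cn^{-d/2}$, we can apply Lemma \ref{hom} to each of the two independent factors on either side of $F_j$. Uniformly in $\e$,
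\be\label{fact}
\E\bigl|T_j-W\,f^\theta(T_{y,N}\w)\,\bar T_j\bigr|=o(n^{-d/2}).
\ee

The $\bar T_j$ are independent and lie in $[0,p_\theta^N(y)]$. Their mean is $\sum_e\E F_j(0,e)p_\theta^{N-n}(y-e)$. For a constant $K'$, the terms with $|e-n\xi|\le K'\sqrt n$ carry mass at least $1/6$ of $\E F_j(0,\cdot)$. For those terms $p_\theta^{N-n}(y-e)\ge\frac34p_\theta^N(y)$ when $L$ and $n$ are large. So the mean is at least $p_\theta^N(y)/8$. By Chebyshev's inequality, $\sum_j\bar T_j\ge Lp_\theta^N(y)/16$ with probability at least $1-\delta/4$ when $L$ is large.

Choose $c>0$ with $\P(W<\sqrt c)+\P(f^\theta<\sqrt c)\le\delta/4$. By \eqref{fact}, for large $n$ we have $\sum_jT_j\ge cLp_\theta^N(y)/20$ with probability at least $1-3\delta/4$. Now \eqref{bonf} and Markov's inequality give \eqref{boost} with $b=c\delta/160$.

Apply \eqref{boost} with $\delta=1/2$ and a fixed $L\ge L_0\vee2/b$. Take $K$ so large that the window carries half of the mass of $p_\theta^N$. Let $\e_n$ be the largest $\e\le b/L$ such that $(n,\e)$ is admissible. We get $\e_N\ge\min(2\e_{\lfloor N/3L\rfloor},b/L)$ for large $N$. Hence $\inf_n\e_n>0$.

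Finally, for arbitrary $\delta$ and $K$, take $L$ large and $\e=b(\delta)/L$ in \eqref{boost}. The lemma follows with $c_\delta=b(\delta)^2$.
\end{proof}

\begin{proposition}\label{gauss}
There is $J=J(\theta)$ such that
\be\label{lower}
\P\bigl(Z_n(y)\ge n^{-d/2}e^{-Jr^2}\bigr)\ge\tfrac12\quad\text{if }1\le r\le\sqrt n/J\text{ and }|y-n\xi|\le r\sqrt n.
\ee
\end{proposition}

\begin{proof}
Put $N=2\lceil r^2\rceil+2$, $s=\sqrt{n/N}\ge J/3$ and $t_i=\lfloor in/N\rfloor$. Let $D_{i,j}$ be the set of sites within distance $Ks$ of $t_iy/n+jKse_1$, where $K\ge2$. Take $x\in D_{i,j}$ and $x'\in D_{i+1,j'}$ with $|j'-j|\le1$, and write $\Delta=t_{i+1}-t_i$. Then $|x'-x-\Delta\xi|\le4Ks$. So $p_\theta^\Delta(x'-x)\ge cs^{-d}e^{-CK^2}$ for large $s$.

Let $Z^\circ(x,x')$ be the part of $Z_{t_i,t_{i+1}}(x,x')$ that comes from paths staying within $C_1Ks$ of $x+(t-t_i)\xi$. The omitted part has mean at most $Cs^{-d}e^{-c(C_1-4)^2K^2}$. To see this, split the paths at the middle time, and use the maximal Azuma inequality on one half and \eqref{rw} on the other. Fix $C_1$ so that the ratio of this bound to the preceding one tends to zero as $K\to\infty$. Given $\delta$, Lemma \ref{llt} now yields $K$ and $c'>0$ such that, for all large $s$,
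\[\P(Z^\circ(x,x')\ge c's^{-d})\ge1-2\delta.\]

Declare the edge from $(i,j)$ to $(i+1,j\pm1)$ open if $Z^\circ(x,x')\ge c's^{-d}$ for at least $15/16$ of its pairs $(x,x')$. This has probability at least $1-32\delta$. The range of dependence is determined by $C_1$. Take $\delta$ small. By (OP), with probability at least $1/2$ all of the following hold:
\begin{itemize}
\item an open path joins $(1,0)$ to $(N-1,0)$;
\item $Z_{t_1}(x)\ge c's^{-d}$ on at least $3/4$ of $D_{1,0}$;
\item $Z_{t_{N-1},n}(x,y)\ge c's^{-d}$ on at least $3/4$ of $D_{N-1,0}$.
\end{itemize}
If $Z_{t_i}\ge h$ on $3/4$ of a box, then across an open edge $Z_{t_{i+1}}\ge c'h/2$ on $3/4$ of the next box. Hence $Z_n(y)\ge(c'/2)^Ns^{-d}$. This gives \eqref{lower} for large $J$.
\end{proof}

\section{Delocalization of backward paths}\label{s:del}

Assume \eqref{ell} and let $u$ be an entire solution. An edge on level $t$ joins $(x,t)$ to $(x+z,t+1)$, $z\in\cR$, and has weight $\w_{x,t}(z)$. We call it \emph{random} if this weight is not a.s.\ constant. The weight of a finite path is the product of its edge weights.

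A backward path is a sequence $X=(X_k)_{k\ge0}$ with $X_0=0$ and $X_{k-1}-X_k\in\cR$. Here $X_k$ is the position at time $-k$. By \eqref{eq}, the formula
\[
M(X_1=x_1,\dots,X_n=x_n)=u_{-n}(x_n)\prod_{k=1}^n\w_{x_k,-k}(x_{k-1}-x_k)
\]
defines a Markovian measure of total mass $u_0(0)$. Given $X_k$, $X_{k+\ell}$ and the path outside this interval, the segment in between has probability proportional to its weight. The same is true after $M$ is restricted to a tail event of the path.

For a measure $\mu$ on backward paths, let $I_k(\mu)$ be the largest mass that passes through one random edge on level $-k-1$. It is zero if no edge is random. Put $\bar I_n(\mu)=n^{-1}\sum_{k<n}I_k(\mu)$.

\begin{proposition}\label{deloc}
$\bar I_n(M)\to0$ in probability.
\end{proposition}

We first show that a localized stretch of path is exponentially lighter than the $\alpha$-norm of the corresponding transition probability. Write $\|Y\|_\alpha=(\E Y^\alpha)^{1/\alpha}$. A \emph{$\delta$-skeleton} is a set of random edges with at most $1/\delta$ members on each level. Let $\pi^\delta_n(y)$ be the maximum, over $\delta$-skeletons, of the total weight of those paths from $(0,0)$ to $(y,n)$ that have at least $\delta n$ edges in the skeleton.

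\begin{lemma}\label{skel}
For $\alpha,\delta\in(0,1)$ there is $c>0$ such that, for all large $n$ and all $y$ with $p^n(y)>0$,
\[\P\bigl(\pi_n^\delta(y)\ge e^{-cn}\|\pi_{0,n}(0,y)\|_\alpha\bigr)\le e^{-cn}.\]
\end{lemma}

\begin{proof}
For $\bn\in\Z_+^{\cR}$ define $\pi(\bn)$ and $\pi^\delta(\bn)$ by keeping only the paths with $\bn(z)$ steps of each type $z$. There are polynomially many $\bn$ of length $n$. So it suffices to prove the bound for $\pi^\delta(\bn)$ and $\|\pi(\bn)\|_\alpha$.

By compactness it is enough to do so along a sequence with $\bn/n\to\lambda$, with $c$ depending on $\lambda$. Let $\cR'$ be the support of $\lambda$. If no step in $\cR'$ is random, then $\pi^\delta(\bn)=0$ eventually. Assume therefore that one is.

\emph{Choice of a tilt.} The function $G(\bn)=\log\|\pi(\bn)\|_\alpha$ is superadditive and lies in $[-Cn,0]$. On $\R_+^{\cR'}$ define the concave homogeneous function
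\[g(\lambda')=\sup\Bigl\{\sum_ic_iG(\bn_i):\ c_i\ge0,\ \sum_ic_i\bn_i=\lambda'\Bigr\}.\]
Since $\lambda$ is an interior point, there is $\tau\in\R^{\cR'}$ such that $g(\lambda')\le-\tau\cdot\lambda'$ for all $\lambda'$, with equality at $\lambda$. Concatenate $\lfloor(1-\e)c_in\rfloor$ copies of each $\bn_i$ and fill the remainder with single steps. This shows that along our sequence
\be\label{Glow}
G(\bn)\ge-n\,\tau\cdot\lambda-o(n).
\ee

Let $Z$ be the kernel with edge weights $w(z)=\w(z)e^{\tau(z)}\ind\{z\in\cR'\}$. Its moments $A_n(\alpha)$ grow at most polynomially, so $a_*\ge\alpha$. We claim that for some $a>0$
\be\label{half}
\sum_{k\le n}A_k(a)\le C\sqrt n.
\ee
If $a_*<\infty$, this follows from \eqref{sumA}. If $a_*=\infty$, then $Z_n(y)\le1$ a.s. This forces $\sum_zw(z)\le1$ a.s., for otherwise $\sum_yZ_n(y)$ would be exponentially large with positive probability. If $\E\sum_zw(z)<1$, take $a=1$. Otherwise $w$ is a probability vector, and $|\cR'|\ge2$ because some step is random. Then take $a=2$ and apply Lemma \ref{coll} on the lattice generated by $\cR'-\cR'$.

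\emph{Coarse graining.} Choose $\e$ with $8(2+2/\delta)^a(2\e)^\delta\le e^{-1}$. By \eqref{half}, $\sum_{l\le N}\sum_ii^{-2}A_{il}(a)\le C\sqrt N$. So there is $l$ with $A_{il}(a)\le\e i^2$ for all $i$. Choose $i_0$ with $(2Ri_0l+1)^{d/i_0}\le2$. Extend $\tau$ to all of $\cR$ by values so negative that the kernel with weights $\w(z)e^{\tau(z)}$, which we now call $Z$, satisfies $A_{il}(a)\le2\e i^2$ for $i\le i_0$.

Let $N=\lceil n/l\rceil$. Suppose a path has at least $\delta n$ edges in a skeleton. Then for some $0\le r<l$, at least $\delta N-1$ of them lie on levels congruent to $r$ modulo $l$. Record the position of the path at the following times: these levels; all times congruent to $r$ modulo $i_0l$; the last time congruent to $r$ modulo $l$; and $0$ and $n$.

A given skeleton produces at most $C(2+2/\delta)^N$ records. To each record attach the product of the values of $Z$ between its consecutive points. Apart from the first and the last, the gaps have lengths $il$ with $i\le i_0$, and there are at least $\delta N-2$ of them. There are at most $C2^N$ sets of recorded times, and $i^2\le4^i$. So the expected sum of the $a$th powers of the products, over all records of all skeletons, is at most $C8^N(2\e)^{\delta N}$.

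Bound the sum over the records of one skeleton by their number times the largest product. We obtain
\[\E\bigl(e^{\tau\cdot\bn}\pi^\delta(\bn)\bigr)^a\le Ce^{-N}.\]
Markov's inequality and \eqref{Glow} complete the proof.
\end{proof}

In the next proof, resampling a distant piece of the environment moves the logarithm of the mass of one tail atom and leaves the others almost fixed. This forces an exponential intensity for these logarithms. The mechanism is that of competing particle systems \cite{Li,RA}.

\begin{proof}[Proof of Proposition \ref{deloc}]
\emph{Step 1. Reduction to atoms.} For a tail event $E$ of the path, the Markov property gives $M(E\mid X_k)\to\ind_E$. Hence for disjoint tail events
\be\label{sing}
\sum_xM(X_k=x,\,E)\wedge M(X_k=x,\,E')\to0.
\ee
Partition the path space into finitely many tail events, each an atom of the tail $\sigma$-field or of mass at most $\e$. Use \eqref{sing} and let $\e\to0$. This gives
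\[\bar I_n(M)\le\sum_EM(E)\,\bar I_n(M(\,\cdot\mid E))+o(1),\]
where the sum runs over the tail atoms. The atoms can be listed measurably, because they are the level sets of positive mass of the map $X\mapsto\lim_nM(\,\cdot\mid X_n)$.

Define the $\sigma$-finite measure $\bA[F]=\E\sum_EF(\w,u,E)$. For an atom $E$ write
\[\mu=M(\,\cdot\mid E),\qquad h=\log M(E),\qquad V=M(E^c).\]
If one atom has $V\le K$, then at most $1+Ke^K$ atoms have $h\ge-K$. Therefore
\be\label{fin}
\bA(h\ge-K,\ V\le K)\le1+Ke^K.
\ee

Suppose that the proposition fails. Apply (K) under a probability measure equivalent to $\bA$. We get $n_j\to\infty$ such that $\bar I_{n_j}(\mu)$ has a Ces\`aro limit $L$, with $\bA(L>0)>0$. We can arrange that this remains true along subsequences.

\emph{Step 2. Resampling.} A \emph{cell} of length $\ell$ and depth $k$ is a triple $b=(k,x,y)$ for which the set of paths $C_b=\{X_k=x,\,X_{k+\ell}=y\}$ is nonempty. Its sites are the points $(X_j,-j)$ with $k<j\le k+\ell$ and $X\in C_b$. Let $H_b\supseteq C_b$ be the set of paths that visit a site of $b$. A path belongs to $H_b$ for at most $C\ell^{2d}$ cells of given length and depth.

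Let $\w'$ be an independent environment, with expectation $\E'$. Exchange $\w$ and $\w'$ on the sites of $b$. Keep $u$ up to time $-k-\ell$, and recompute it afterwards from \eqref{eq}. By the independence in the definition of an entire solution, this involution preserves the law of $(\w,\w',u)$. We mark transformed quantities with a superscript $b$.

We have $M^b=D_bM$, where $D_b>0$ is a product of $\ell$ ratios of weights and equals one off $H_b$. So $M^b$ and $M$ have the same tail atoms, and the involution preserves $\bA\E'$. Put $s_b=h^b-h=\log\int D_b\,d\mu$.

Choose $\kappa_\ell\in(0,1)$ so small that, for any cell of length $\ell$, some weight at its sites is below $\kappa_\ell$ with probability at most $e^{-\ell^2}$. Let $G_b$ be the event that all these weights are at least $\kappa_\ell$, in both $\w$ and $\w'$. With $\Lambda=\kappa_\ell^{-\ell}$ we have $\Lambda^{-1}\le D_b\le\Lambda$ on $G_b$. The rate
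\[r_b=\ind_{G_b}\min\{\mu(H_b),\ \mu^b(H_b),\ \Lambda^2\mu(C_b),\ \Lambda^2\mu^b(C_b)\}\]
is invariant under the involution. Since $\mu^b(H_b^c)=e^{-s_b}\mu(H_b^c)$,
\be\label{rate}
r_b\ge\mu(C_b)\quad\text{on }G_b\cap\{s_b\ge0\}.
\ee

Define $\nu^n_\ell=n^{-1}\sum_b\E'[r_b\delta_{s_b}]$, where the sum is over cells of length $\ell$ and depth less than $n$. This is a measure on $[-\log\Lambda,\log\Lambda]$ of mass at most $C\ell^{2d}$. By (K) and a diagonal argument we may assume that, $\bA$-a.e., $\nu_\ell^{n_j}$ has a weak Ces\`aro limit $\nu_\ell$ for every $\ell$. Write $\nu=(\nu_\ell)_\ell$.

Resampling a fixed cell $b_0$ does not change $\nu$. Indeed, $\mu$ has trivial tail. So the restrictions of $\mu$ and $\mu^{b_0}$ to $\sigma(X_j:j\ge k)$ differ by a signed measure $\Delta_k$ whose total variation tends to zero. Let $b$ have length $\ell$ and depth $k$ beyond $b_0$. On $G_b$, replacing $\mu$ by $\mu^{b_0}$ changes $r_b$ and $s_b$ by at most $C_\ell|\Delta_k|(H_b)$. The sum of these errors over the cells of depth $k$ tends to zero.

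Resampling a deep cell hardly changes $V$. On $G_b$ we have $|V^b-V|\le\Lambda M(H_b\cap E^c)$. Also on $G_b$, each site of $b$ is visited with $\mu$-probability at least $\mu(C_b)/\Lambda\ge r_b/\Lambda^3$. Hence by \eqref{sing}, uniformly in $\w'$,
\be\label{rest}
\sum_{b\text{ of depth }k}r_b|V^b-V|\le C_\ell\sum_{j=k+1}^{k+\ell}\sum_x\mu(X_j=x)M(X_j=x,\,E^c)\to0 .
\ee

\emph{Step 3. An exponential moment.} We show that for $\bA$-a.e.\ atom there is $\alpha>0$ such that
\be\label{expmom}
\int e^{\alpha s}\,\nu_\ell(ds)\le\nu_\ell(\R)\le C\ell^{2d}\quad\text{for all }\ell.
\ee

Let $g$ be continuous with compact support in $\R^2$. Let $F(V,\nu)$ be bounded, Lipschitz in $V$, and zero for large $V$. The involution gives
\[\bA\E'[r_bF(V,\nu)g(h,h+s_b)]=\bA\E'[r_bF(V^b,\nu)g(h+s_b,h)].\]
Average over cells and take the Ces\`aro limit. Dominated convergence applies by \eqref{fin}, and \eqref{rest} lets us replace $V^b$ by $V$. We get
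\[\bA\Bigl[F(V,\nu)\int g(h,h+s)\,\nu_\ell(ds)\Bigr]=\bA\Bigl[F(V,\nu)\int g(h+s,h)\,\nu_\ell(ds)\Bigr].\]

Disintegrate the image of $\bA$ under $(h,V,\nu)$ over a probability measure equivalent to its $(V,\nu)$-marginal. For a.e.\ $(V,\nu)$ this gives a nonzero measure $\rho(dh)$ such that, for every $\ell$, the measure $\rho(dh)\nu_\ell(ds)$ is invariant under $(h,s)\mapsto(h+s,-s)$. By \eqref{fin}, $T(x)=\rho([x,\infty))$ is finite. For bounded $\psi\ge0$,
\[T(x)\int\psi(-s)\,\nu_\ell(ds)=\int T(x-s)\psi(s)\,\nu_\ell(ds).\]

Fix $x_0$ with $T(x_0)>0$ and put $\chi(s)=T(x_0-s)/T(x_0)$. Then $\int\chi\,d\nu_\ell=\nu_\ell(\R)$. Moreover, for $\nu_\ell$-a.e.\ $s$ we have $T(x-s)=\chi(s)T(x)$ for rational $x$, and so for all $x$ by left continuity.

Suppose this relation holds for some $s\ne0$. Since $T$ is monotone and tends to zero at infinity, the limit $\alpha=-\lim_{x\to\infty}x^{-1}\log T(x)$ exists in $(0,\infty)$. Then $\chi(s)=e^{\alpha s}$ for every $s$ that satisfies the relation, which gives \eqref{expmom}. If there is no such $s$, every $\nu_\ell$ is carried by $\{0\}$ and \eqref{expmom} is trivial.

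By Jensen's inequality we may decrease $\alpha$, so we take it rational and less than one.

\emph{Step 4. The contradiction.} For a cell $b$ put $\pi_b=\pi_{-k-\ell,-k}(y,x)$, and define $\pi_b^\delta$ accordingly. Given rational $\alpha,\delta\in(0,1)$, take $c$ from Lemma \ref{skel}. Call $b$ \emph{good} if all its weights in $\w$ are at least $\kappa_\ell$ and $\pi_b^\delta<e^{-c\ell}\|\pi_b\|_\alpha$.

For large $\ell$ a cell is bad with probability at most $2e^{-c\ell}$, and cells on disjoint levels are independent. Consider the cells $(k,X_k,X_{k+\ell})$ with $k<n$ in one residue class modulo $\ell$. They can form at most $(2R\ell+1)^{d(n/\ell+2)}$ sequences. In a given sequence, at least $\delta n/\ell$ cells are bad with probability at most $2^{n/\ell+1}(2e^{-c\ell})^{\delta n/\ell}$. By Borel--Cantelli, the following holds a.s.\ for all rational $\alpha,\delta$, all $\ell\ge\ell_0(\alpha,\delta)$ and all large $n$: every path has at most $\delta n$ bad cells $(k,X_k,X_{k+\ell})$ with $k<n$.

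Fix a typical atom with $L>0$, its exponent $\alpha$, a rational $0<\delta\le L/100$, and a large $\ell$. By \eqref{expmom} there are arbitrarily large $n=n_j$ with
\be\label{both}
\bar I_n(\mu)\ge L/2\quad\text{and}\quad\int e^{\alpha s}\,\nu^n_\ell(ds)\le C\ell^{2d}/L.
\ee

The random edges of $\mu$-mass at least $L/4$ form a $\delta$-skeleton. On average at least $nL/4$ of the first $n$ edges of the path belong to it. Choose $k$ uniformly from $\{0,\dots,n-1\}$, choose $X$ from $\mu$, and let $b=(k,X_k,X_{k+\ell})$. For large $n$ the segment of $X$ in $b$ contains on average at least $L\ell/5$ skeleton edges. So it contains at least $L\ell/10$ of them with probability at least $L/10$. Therefore, with probability at least $L/20$, the conditional probability of this event given $b$ is at least $L/20$. Such cells satisfy $\pi_b^\delta\ge\delta\pi_b$.

At each depth at most $C\ell^{2d+1}/\delta$ cells have a segment through a skeleton edge. Those among them with $\mu(C_b)<\ell^{-2d-2}$ have total probability $O(1/\ell)$. Discard these cells and the bad ones. With probability at least $L/40$, the cell $b$ is good and
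\[\mu(C_b)\ge\ell^{-2d-2},\qquad\|\pi_b\|_\alpha\ge\delta e^{c\ell}\pi_b .\]

For such a cell, $e^{s_b}\ge\mu(C_b)\pi_b(\w')/\pi_b(\w)$. Since $\pi_b\le1$ and $\|\pi_b\|_\alpha\ge e^{-C\ell}$, we have $\E'[\pi_b(\w')^\alpha;G_b]\ge\frac12\|\pi_b\|_\alpha^\alpha$ for large $\ell$. By \eqref{rate},
\[\E'[r_be^{\alpha s_b}]\ge\mu(C_b)\bigl(\E'[e^{\alpha s_b};G_b]-1\bigr).\]
Summing over these cells gives
\[\int e^{\alpha s}\,\nu_\ell^n(ds)\ge\frac L{40}\Bigl(\frac12\bigl(\delta e^{c\ell}\ell^{-2d-2}\bigr)^\alpha-1\Bigr).\]
For large $\ell$ this contradicts \eqref{both}.
\end{proof}

\section{Entire solutions}\label{s:ent}

This section proves Theorem \ref{entire}. We keep assumption \eqref{ell} and the entire solution $u$.

\subsection{Decomposition by slope}

\begin{proposition}\label{spec}
On an extension of the probability space there are random finite measures $U_t(x;d\theta)$ on $\R^d$ such that
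\begin{align*}
u_t(x)&=\int e^{-\theta\cdot x}\phi(\theta)^t\,U_t(x;d\theta),\\
U_{t+1}(y;d\theta)&=\sum_xU_t(x;d\theta)\,w^\theta_{x,t}(y-x).
\end{align*}
The field $(\w_{x,t},U_t(x))$ is stationary in space and time. The levels $s\ge t$ of $\w$ are independent of the $\sigma$-field $\cF_t$ generated by $(U_s)_{s\le t}$ and the levels $s<t$.
\end{proposition}

\begin{proof}
Let $M_{x,t}$ be the backward path measure rooted at $(x,t)$. Proposition \ref{deloc} applies at every root. So there is a sequence of $k\to\infty$ along which, for every root and every $i\ge1$, the largest mass on a random edge of level $-k-i$ tends to zero in probability. We take limits along this sequence.

Let $\bM^k_{x,t}$ be the measure on $\cR^\N$ that $M_{x,t}$ induces on the steps taken on levels $-k-1,-k-2,\dots$. Let $\bz$ be a word of length $\ell$ and sum $\bar z$, and let $p(\bz)$ be the product of the $p(z_i)$. The cylinder of $\bz$ has mass
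\[\bM^k_{x,t}[\bz]=\sum_yc_yY_y,\qquad c_y=u_{-k-\ell}(y)\pi_{-k,t}(y+\bar z,x),\]
where $Y_y$ is the weight of the corresponding segment started at $(y,-k-\ell)$.

The $Y_y$ are i.i.d.\ in $(0,1]$, have mean $p(\bz)$, and are independent of $(c_y)$. The sum $\sum_yc_y$ has the law of $u_{t-\ell}(x-\bar z)$, so it is tight. If no step of $\bz$ is random, $Y_y$ is constant. Otherwise $\max_yc_yY_y\to0$ in probability, and then $\max_yc_y\to0$ by independence. In both cases the conditional variance tends to zero, so in probability
\be\label{lln}
\bM^k_{x,t}[\bz]-p(\bz)\sum_yu_{-k-\ell}(y)\pi_{-k,t}(y+\bar z,x)\to0.
\ee
The same holds with $k+1$ in place of $k$.

The total mass of $\bM^k_{x,t}$ is $u_t(x)$. Hence along a subsequence $(\w,u,\bM^k)$ converges in law to some $(\w,u,\bM)$. Equation \eqref{eq} and the independence of later levels pass to $\bM$.

By \eqref{lln}, $\bM_{x,t}[\bz]/p(\bz)$ depends only on the length and the sum of $\bz$. So $\bM_{x,t}$ is exchangeable. By de Finetti's theorem $\bM_{x,t}=\int\lambda^{\otimes\N}\,u_t(x;d\lambda)$, where $\lambda$ ranges over probability vectors on $\cR$.

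Fix $z\in\cR$. By \eqref{lln}, the two quantities $\bM^k_{x,t}[z\bz]/p(z)$ and $\bM^{k+1}_{x-z,t-1}[\bz]$ are both approximated by
\[p(\bz)\sum_yu_{-k-1-\ell}(y)\,\pi_{-k,t}(y+\bar z+z,x).\]
Here $\pi$ is computed in $\w$ for the first and in $T_{-z,-1}\w$ for the second. On levels $s\ge-k$, each of these environments has law $\P$ and is independent of $(u_s)_{s\le-k-1}$. Furthermore $\bM^{k+1}$ is obtained from $\bM^k$ by dropping the first letter, so it has the same limit. We conclude that, jointly in $(x,t)$,
\be\label{cov}
\bigl(T_{-z,-1}\w,\ u_{t-1}(x-z;d\lambda)\bigr)\overset d=\Bigl(\w,\ \frac{\lambda(z)}{p(z)}\,u_t(x;d\lambda)\Bigr).
\ee
In particular the measures $u_t(x;\cdot)$ are carried by strictly positive $\lambda$.

Put $\chi(\bz)=\prod_i\lambda(z_i)/p(z_i)$. If $\bz$ and $\bz'$ have the same length and sum, then so do $\bz\bz$, $\bz\bz'$ and $\bz'\bz'$. Hence $\int(\chi(\bz)-\chi(\bz'))^2\,u_t(x;d\lambda)=0$. By \eqref{span} the vectors $(z,1)$ generate $\Z^{d+1}$. So for a.e.\ $\lambda$ the map $(z,1)\mapsto\log(\lambda(z)/p(z))$ extends to a homomorphism on $\Z^{d+1}$. This means that $\lambda=p_\theta$ for a unique $\theta$.

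Put $U_t(x;d\theta)=e^{\theta\cdot x}\phi(\theta)^{-t}u_t(x;d\theta)$. Then \eqref{cov} says that $(\w,U)$ is invariant in law under the shifts by $(z,1)$, and hence under all shifts.
\end{proof}

\begin{lemma}\label{onW}
Almost surely the measures $U_t(x)$ are carried by $\cW$.
\end{lemma}

\begin{proof}
Let $\theta_0\notin\cW$. By Proposition \ref{dich}(a) and \eqref{decay}, there are a ball $B$ around $\theta_0$, a constant $c>0$ and a sequence of $n\to\infty$ such that $\sum_y\sup_{\theta\in B}Z^\theta_{-n,0}(y,0)\le e^{-2cn}$ with probability tending to one. Suppose that $\P(U_0(0;B)>0)>0$. Then, with probability bounded below, $U_{-n}(y;B)\ge e^{cn}$ for some $|y|\le Rn$. Choose such a $y$ in an $\cF_{-n}$-measurable way.

Take affinely independent $z_0,\dots,z_d\in\cR$ and $j=\lfloor\e n\rfloor$. There are at least $c'n^d$ points of the form $x=\sum_{i=1}^d((j-j_i)z_0+j_iz_i)$ with $j/3\le j_i\le2j/3$. Apply (OP) $d$ times, to the edges of weight at least a small constant $\kappa$. With conditional probability at least $(3/4)^d$, such edges connect $(y,-n)$ to $(y+x,dj-n)$. For small $\e$ this implies $U_{dj-n}(y+x;B)\ge e^{cn/2}$.

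So the expected number of sites in a box of side $Cn$ at which $U_{dj-n}(\,\cdot\,;B)\ge e^{cn/2}$ is at least $c''n^d$. By stationarity it is $o(n^d)$. Hence $U_0(0;B)=0$ a.s. Countably many such balls cover the complement of $\cW$.
\end{proof}

\subsection{Identification of the components}

Let $\cW_J$ be the Borel set of $\theta\in\cW$ that satisfy \eqref{lower} and also
\[p_\theta^n(y)\le Jn^{-d/2}e^{-|y-n\xi(\theta)|^2/(Jn)}\quad\text{for all }n,y.\]
These sets increase to $\cW$. Let $\cF_{-\infty}=\bigcap_t\cF_t$. This $\sigma$-field is independent of $\w$.

\begin{lemma}\label{mean}
For each $J\ge1$, $\E[U_0(0;\cW_J)\mid\cF_{-\infty}]<\infty$ a.s.
\end{lemma}

\begin{proof}
Restrict all measures to $\cW_J$, and write $Y(x)=U_0(x;\cW_J)$. It suffices to prove tightness of
\[\bar Y_n=\E[Y(0)\mid\cF_{-n}]=\sum_y\int p_\theta^n(-y)\,U_{-n}(y;d\theta).\]
Indeed, $\liminf_n\bar Y_n\ge\E[Y(0)\wedge K\mid\cF_{-\infty}]$ for every $K$.

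Let $n\ge J^2$. For integers $1\le a\le3R\sqrt n$ put
\[S_a=n^{-d/2}\sum_y\int\ind\{|y+n\xi(\theta)|\le a\sqrt n\}\,U_{-n}(y;d\theta).\]
Then $\bar Y_n\le J\sum_ae^{-(a-1)^2/J}S_a\le C_0\max_ae^{-a^2/(2J)}S_a$. On the event $\{\bar Y_n\ge C_0K\}$ choose an $\cF_{-n}$-measurable $a$ with $S_a\ge Ke^{a^2/(2J)}$. Put $r=\max(1,a/(3RJ))$. Then $r\le\sqrt n/J$ and $Jr^2\le J+a^2/(2J)$.

Condition on $\cF_{-n}$ and choose $x$ uniformly from $\{|x|\le2a\sqrt n\}$. Take any $(y,\theta)$ counted in $S_a$. A fixed positive fraction of the sites $x$ satisfy $|x-y-n\xi(\theta)|\le r\sqrt n$. So by \eqref{lower} the event
\[Z^\theta_{-n,0}(y,x)\ge n^{-d/2}e^{-J-a^2/(2J)}\]
has conditional probability at least $2c$, where $c=c(J,R,d)>0$. Hence, with conditional probability at least $c$, it holds for a fraction at least $c$ of the mass in $S_a$. In that case $Y(x)\ge c'K$, where $c'=ce^{-J}$.

Let $D$ be the supremum, over cubes centered at the origin, of the density of the set $\{x:Y(x)\ge c'K\}$. We have shown that $c\,\P(\bar Y_n\ge C_0K)\le\E D$. The field $Y$ is stationary, so the $L^2$ maximal ergodic inequality gives $\E D\le C\,\P(Y(0)\ge c'K)^{1/2}$. This does not depend on $n$ and tends to zero as $K\to\infty$.
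\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
First restrict $U$ to $\cW_J$. By Lemma \ref{mean}, the measures $m_t(x;d\theta)=\E[U_t(x;d\theta)\mid\cF_{-\infty}]$ are finite. They form a stationary field and satisfy
\[m_{t+1}(y;d\theta)=\sum_zp_\theta(z)\,m_t(y-z;d\theta).\]
Apply (CD) to their densities with respect to a common dominating measure. It follows that $m_t(x;B)$ is convex along every lattice line, for every Borel set $B$. A nonconstant convex sequence tends to infinity in some direction, which a stationary sequence cannot do. Hence $m_t(x)=m$ does not depend on $(x,t)$.

Given $\cF_{-\infty}$ and the levels $s\ge-n$, the conditional expectation of $U_0(0;d\theta)$ is $f^\theta_nm(d\theta)$. Put $\cG=\cF_{-\infty}\vee\sigma(\w)$. By Proposition \ref{dich}(c) and stationarity,
\be\label{cond}
\E[U_t(x;d\theta)\mid\cG]=f^\theta(T_{x,t}\w)\,m(d\theta).
\ee

To remove the conditional expectation we use the entropy argument of \cite{KV}. Let $M^\theta$ be the backward path measure of $u^{\delta_\theta}$. Under the probability measure $\P(d\w)M^\theta(dX)$, the negative levels of $\w$ have law $f^\theta d\P$, and so do those of $T_{X_1,-1}\w$. Let $H_n$ be the conditional entropy of $X_n$ given $\w$. Then the conditional mutual information of $X_1$ and $X_n$ is $H_n-H_{n-1}$. By the Markov property it dominates the conditional mutual information of $X_1$ and the tail of $X$. Since $H_n=O(\log n)$, the latter is zero. So for a.e.\ $\w$, $M^\theta$-a.e.\ $X$ and every $y\in-\cR$,
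\be\label{ratio}
\frac{\pi_{-n,-1}(X_n,y)\,\w_{y,-1}(-y)}{\pi_{-n,0}(X_n,0)}\longrightarrow\frac{f^\theta(T_{y,-1}\w)\,w^\theta_{y,-1}(-y)}{f^\theta(\w)}.
\ee

Define a measure on pairs $(\theta,X)$ by
\[\hat M(d\theta,\,X_1=x_1,\dots,X_n=x_n)=U_{-n}(x_n;d\theta)\prod_{k=1}^nw^\theta_{x_k,-k}(x_{k-1}-x_k).\]
By \eqref{cond}, $\E[\hat M\mid\cG]=m(d\theta)M^\theta(dX)$. Therefore \eqref{ratio} holds $\hat M$-a.e., with all the values of $f^\theta$ positive and finite. The left side of \eqref{ratio} is $\hat M(X_1=y\mid\theta,X_n)$. Integrating over $X$ gives
\[\frac{U_{-1}(y;d\theta)}{f^\theta(T_{y,-1}\w)}=\frac{U_0(0;d\theta)}{f^\theta(\w)}.\]
By stationarity and \eqref{span}, the measure $U_t(x;d\theta)/f^\theta(T_{x,t}\w)$ is the same at all $(x,t)$. So it is $\cF_{-\infty}$-measurable, and by \eqref{cond} it equals $m$.

Let $J\to\infty$ and use Lemma \ref{onW}. We get $u=u^m$ with $m$ $\sigma$-finite and independent of $\w$. On a compact part of $\cW$ we have $\E[f^\theta\wedge1]\ge2c>0$. So for any subset $B$ of it with $m(B)<\infty$,
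\[\P\bigl(u_0(0)\ge c\,m(B)\bigm|m\bigr)\ge c.\]
Since $u_0(0)<\infty$, the measure $m$ is Radon.

Finally, $M=\int M^\theta\,m(d\theta)$. Under $\E M^\theta$ the steps are i.i.d.\ with law $p_\theta$, so $-X_n/n\to\xi(\theta)$. Thus $f^\theta m(d\theta)$ is the image of $M$ under $X\mapsto\xi^{-1}(-\lim X_n/n)$. This expresses $m$ as a measurable function of $(\w,u)$. In particular $m$ is defined on the original probability space.
\end{proof}

\section{Invariant measures and convergence}\label{s:inv}

Start the particles at time $-n$ from a configuration $\eta$ independent of $\w$, and put
\[u_t^{(n)}(x)=\sum_y\eta(y)\pi_{-n,t}(y,x).\]
Let $g\ge0$ have finite support, and let $a_y=\sum_x\pi_{-n,t}(y,x)(1-e^{-g(x)})$. Given $\eta$ and $\w$, the mean of $\exp(-\sum_xg(x)\eta_t(x))$ is $\prod_y(1-a_y)^{\eta(y)}$. By Lemma \ref{coll} and shift invariance, $\max_ya_y\to0$ in probability as $n\to\infty$. So if $u_t^{(n)}$ converges in law to $u_t$ along a subsequence, then
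\be\label{cox}
\E\exp\Bigl(-\sum_xg(x)\eta_t(x)\Bigr)\longrightarrow\E\exp\Bigl(-\sum_xu_t(x)(1-e^{-g(x)})\Bigr).
\ee
The limit is the Laplace functional of the Cox process with intensity $u_t$. It determines the law of $u_t$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is contained in Proposition \ref{dich}.

Let $m\in\cM$. Given $\w$, independent Poisson occupation variables remain independent Poisson, and their means evolve by \eqref{eq}, as in \cite[Lemma 3.5]{JRS}. The field $u^m$ solves \eqref{eq}. It is stationary in time because $\phi=1$ on $\Theta$. So $\mu^m$ is invariant, and so is any mixture.

Conversely, let $\eta$ have an invariant distribution $\mu$. Given $\eta$ and $\w$, the variable $\eta_t(x)$ has mean $u_t^{(n)}(x)$ and variance at most this mean. Its averaged law does not depend on $n$. By Chebyshev's inequality $u^{(n)}_t(x)$ is therefore tight.

Along a subsequence, $(\w,u^{(n)})$ converges in law to $(\w,u)$, and $u$ is an entire solution. By \eqref{cox}, $\mu$ is the law of the Cox process with intensity $u_t$, for every $t$. Hence the law of $u_t(0)$ does not depend on $t$.

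By Theorem \ref{entire}, $u=u^m$ with $m$ independent of $\w$. On the event $m\{\phi>1\}>0$, formula \eqref{um} shows that $u_t(0)\to\infty$ in probability as $t\to\infty$. On the event $m\{\phi<1\}>0$ the same happens as $t\to-\infty$. Both events are thus null. So $m\in\cM$ a.s., and $\mu=\E\mu^m$.

It remains to show that the mixture determines $Q$. It determines the law of $u_0^m$ under $Q\otimes\P$. This is also the law of $u_{-n}^m$, which is independent of the levels $s\ge-n$. By \eqref{eq}, the law of $(\w,u^m)$ is determined. By the last statement of Theorem \ref{entire}, so is the law of $m$. The bijection is affine, so the extreme points correspond to the point masses.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}(a) the question is whether $\Theta=\{0\}$. If $v=0$, strict convexity gives $\phi>1$ away from the origin. If $v\ne0$, the set $\{\phi=1\}$ is a smooth hypersurface near the origin, so for $d\ge3$ it has nonzero points in $\cW$. The case $d\le2$ is Theorem \ref{main}(b).
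\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Take $\eta$ with the law of $\eta_0$. By \eqref{cox} it suffices to show that $u_0^{(n)}(x)\to\rho f^0(T_{x,0}\w)$ in $L^1$. Replacing $\eta$ by $\eta\wedge K$ changes each side by $\E(\eta(0)-K)^+$ in $L^1$. So we may assume that $\eta$ is bounded.

By Lemma \ref{hom} with $\theta=0$,
\[u_0^{(n)}(x)-f^0(T_{x,0}\w)\sum_y\eta(y)p^n(x-y)\to0\quad\text{in }L^1.\]
By \eqref{span}, the characteristic function of $p$ has modulus less than one away from the origin of the torus. By ergodicity, the spectral measure of $\eta-\rho$ has no atom at the origin. Hence $\sum_y\eta(y)p^n(x-y)\to\rho$ in $L^2$. Since $\eta$ and $\w$ are independent, the required convergence follows.
\end{proof}

\end{document}
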